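\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\YY}{Y^{\le2}}
\newcommand{\pa}{\partial}

\title[A short proof of global existence above the Strauss exponent]
{A short proof of global existence above the Strauss exponent for damped waves on asymptotically Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Wang proved small data global existence above the Strauss exponent for semilinear wave equations with time-integrable lower order terms on nontrapping asymptotically Euclidean manifolds of dimension three and four. We give a short proof of their theorem, with the same hypotheses, starting from the basic local energy estimate for the undamped linear equation. We measure the solution by its $H^1$ norms $a_k$ on shells of unit width. The weighted Strichartz estimate, and the fractional-order local energy theory behind it, are then replaced by the inequality $\sum a_k^q\le(\sup a_k)^{q-2}\sum a_k^2$ and a geometric series.
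\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Let $n\in\{3,4\}$. Let $g=g^0+g^1+g^2$ be a smooth nontrapping Riemannian metric on $\R^n$, where $g^0$ is Euclidean, $g^1$ is radial (that is, rotation invariant), and
\begin{equation}\label{metric}
|\nabla^a g^l_{ij}|\lesssim\jx^{-|a|-\rho_l}\quad(l=1,2,\ |a|\le4),
\qquad \rho:=\min(\rho_1,\rho_2-1)>0 .
\end{equation}
The letter $Y$ stands for any of the fields $\pa_j$ and $\Omega_{ij}=x_i\pa_j-x_j\pa_i$, and $\YY u$ is the vector of all $Y^\alpha u$ with $|\alpha|\le2$. We write $\Box=\pa_t^2-\Delta_g$ and $u[t]=(u(t),\pa_tu(t))$. Consider
\begin{equation}\label{eq}
Lu:=\Box u+\mu\,\pa_tu+\mu^j\pa_ju+\mu_0u=F(u),\qquad u[0]=(u_0,u_1).
\end{equation}
Here $F$ is $C^2$ near $0$, with $|F^{(l)}(u)|\lesssim|u|^{p-l}$ for $l=0,1,2$ and small $|u|$. The coefficients depend on $(t,x)$ and satisfy
\begin{equation}\label{coef}
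\kappa(t):=\big\|\big(\YY\mu,\ \YY\mu^j,\ |x|\YY\mu_0\big)(t)\big\|_{L^\infty\cap\dot W^{1,n}}\in L^1(0,\infty).
\end{equation}
The Strauss exponent $p_c$ is the positive root of $(n-1)p^2-(n+1)p-2=0$. It equals $1+\sqrt2$ for $n=3$ and $2$ for $n=4$.

\begin{theorem}[Liu and Wang {\cite[Theorems 1.1 and 4.1]{LW}}]\label{main}
Assume \eqref{metric}, \eqref{coef} and $p>p_c$. Fix $q\le p$ with $p_c<q<1+\frac4{n-1}$, and put $s=\frac n2-\frac2{q-1}$. Fix a bounded function $\psi$ equal to $1$ outside a compact set. If
\[
\varepsilon:=\|\YY u_0\|_{H^1}+\|\YY u_1\|_{L^2}+\|\psi\,\YY u_1\|_{\dot H^{s-1}}
\]
is sufficiently small, then \eqref{eq} has a unique global solution
$u\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2)$.
\end{theorem}

No sign or smallness condition is imposed on $\mu,\mu^j,\mu_0$. The paper \cite{LW} also contains a separate lifespan bound for $n=4$, $p=p_c$, which we do not discuss.

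\subsection{The one estimate we quote}
On a time interval $I$, with $B_R=\{|x|<R\}$, put
\[
\|w\|_{LE}=\sup_{t\in I}\|w(t)\|_{L^2}+\sup_{R\ge1}R^{-1/2}\|w\|_{L^2(I\times B_R)},
\qquad Dw=(\pa_tw,\nabla w,\jx^{-1}w).
\]
The local energy estimate for nontrapping metrics says the following. Let $\delta>0$, and let $w$ be smooth on $I\times\R^n$, $I=[0,T]$, with compact support in $x$. Then, uniformly in $T$,
\begin{equation}\label{LE}
\|Dw\|_{LE}\lesssim\|w[0]\|_{\dot H^1\times L^2}+\|\jx^{1/2+\delta}\,\Box w\|_{L^2(I\times\R^n)} .
\end{equation}
This is due to Bony and H\"afner \cite{BH} and Sogge and Wang \cite{SW}. It appears in this form in \cite[Lemma 3.3]{W}; see also \cite{MST}. The appendix, which is independent of our argument, checks that the four derivatives in \eqref{metric} suffice for it.

Estimate \eqref{LE} involves no vector fields, lower order terms or fractional regularity. It is how nontrapping enters, both here and in \cite{LW}. Everything else is proved below from textbook facts.

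\subsection{Earlier proofs}
For the flat undamped equation, the exponent $p_c$ was found by John \cite{J} when $n=3$, and global existence in all dimensions is due to Georgiev, Lindblad and Sogge \cite{GLS}. Fang and Wang \cite{FW} and Hidano, Metcalfe, Smith, Sogge and Zhou \cite{HMSSZ} gave a proof for $n\le4$ by weighted Strichartz estimates, which interpolate between a local energy estimate and a trace inequality. That method was carried to curved backgrounds in \cite{SW,WY,LMSTW}, and to general asymptotically flat ones by Metcalfe and Wang \cite{MW}.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{LW}. It takes three ingredients from other papers:
\begin{itemize}
\item the higher order version of \eqref{LE}, from \cite{W};
\item a weighted Strichartz estimate near infinity, from the proof of \cite[Theorem 4.1]{MW};
\item the nonlinear estimates of \cite{MW}, in separate interior and exterior norms.
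\end{itemize}
The second is the hard one. It rests on the frequency-localized local energy estimates of Metcalfe and Tataru \cite{MT} at negative fractional regularity, which are proved by paradifferential calculus. It also needs multiplication and complex interpolation theorems for the spaces of \cite{MT}, and a trace theorem with a gain of angular regularity.

Recently Adamson, Metcalfe and Wang \cite{AMW} avoided weighted Strichartz estimates by using $r^p$ and ghost weights, the scaling field, and space-time Klainerman--Sobolev inequalities. They treat a damping term depending only on $x$, on flat $\R^3$ with compactly supported data, so their result does not include Theorem \ref{main}.

\subsection{What is new}
Our contribution is the proof. It quotes none of the three ingredients above and needs none of the theory behind the second. There are three simplifications.
\begin{enumerate}
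\item We estimate the wave equation only at the integer levels $\dot H^1\times L^2$ and $L^2\times\dot H^{-1}$. The second estimate is the first one applied to a time primitive of the solution.
\item The lower order terms are absorbed into the linear flow once, at these two levels. No fractional Sobolev norm of the solution is ever estimated.
\item We use an $\ell^q$ sum of $H^1$ norms over unit shells. The space-time estimate then follows from H\"older's inequality. The same norm covers the interior and the exterior, and its extra derivative replaces the gain of angular regularity.
\end{enumerate}
Several ideas are borrowed. Combining a trace inequality with local energy decay comes from \cite{FW,HMSSZ}, and Proposition \ref{shellprop} is a discrete relative of their estimate. Sobolev inequalities on unit shells are used in \cite{KSS,DMSZ,LMSTW}. Local energy estimates one derivative below the energy appear in \cite{DMSZ,WY,LMSTW}. The time primitive is a device of Morawetz \cite{Mo}. As in \cite{LW}, the lower order terms are controlled by Hardy's inequality and a Gronwall argument.

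\section{Two linear estimates}

As usual, $\dot H^1=\{w\in L^{2n/(n-2)}:\nabla w\in L^2\}$, $\dot H^0=L^2$, and $\dot H^{-1}$ is the dual of $\dot H^1$. For $i=0,1$ let $\cH^i$ be the space of pairs $f=(f_0,f_1)$ with
\[
\|f\|_{\cH^i}:=\|\YY f\|_{\dot H^i\times\dot H^{i-1}}<\infty .
\]

\begin{proposition}\label{linear}
Let $\tau\ge0$ and $f\in\cH^i$. The problem $Lu=0$, $u[\tau]=f$ has a solution with $u[\cdot]\in C([\tau,\infty);\cH^i)$. On $I=[\tau,\infty)$, uniformly in $\tau$,
\begin{align}
\|D\YY u\|_{LE}&\lesssim\|f\|_{\cH^1}\qquad(i=1),\label{level1}\\
\|\YY u\|_{LE}&\lesssim\|f\|_{\cH^0}\qquad(i=0).\label{level0}
\end{align}
\end{proposition}

We first record three elementary facts.

\smallskip
(a) The operators $\pa_j$ and $|x|^{-1}$ map $\dot H^1$ to $L^2$, the latter by Hardy's inequality. By duality they map $L^2$ to $\dot H^{-1}$.

\smallskip
(b) Multiplication by $\phi\in L^\infty\cap\dot W^{1,n}$ is bounded on $L^2$. It is bounded on $\dot H^1$ because
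\[
\|\nabla(\phi w)\|_{L^2}\le\|\phi\|_{L^\infty}\|\nabla w\|_{L^2}+\|\nabla\phi\|_{L^n}\|w\|_{L^{2n/(n-2)}},
\]
and hence on $\dot H^{-1}$ by duality.

\smallskip
(c) Call $Q=c^{ij}\pa_i\pa_j+c^j\pa_j$ \emph{short range} if
$|c^{ij}|+\jx(|\nabla c^{ij}|+|c^j|)\lesssim\jx^{-1-\rho}$.
Such an operator maps $\dot H^1$ to $\dot H^{-1}$, by (a) and an integration by parts. For $|\alpha|\le2$,
\begin{equation}\label{comm}
[Y^\alpha,\Delta_g]=\sum_{|\beta|<|\alpha|}Q_{\alpha\beta}Y^\beta\qquad\text{with each $Q_{\alpha\beta}$ short range.}
\end{equation}
Indeed, by \eqref{metric}, commuting with $\pa_j$ improves the decay of the coefficients of $\Delta_g-\Delta$ by one power, and commuting with $\Omega_{ij}$ preserves decay rates. Near infinity, $\Omega_{ij}$ commutes with $\Delta_{g^0+g^1}$, and $\Delta_g-\Delta_{g^0+g^1}$ is short range. So $[Y,\Delta_g]$ and $[Y',[Y,\Delta_g]]$ are short range. Now \eqref{comm} follows from
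\[
[Y'Y,\Delta_g]=[Y',\Delta_g]Y+[Y,\Delta_g]Y'+[Y',[Y,\Delta_g]].
\]

\begin{proof}[Proof of Proposition \ref{linear}]
\emph{Step 1: $L=\Box$ and $i=1$.}
We may take $\tau=0$. Radial cutoffs and radial mollifiers show that $C_c^\infty$ is dense in $\cH^1$. So we may take $f\in C_c^\infty$ and work on $[0,T]$, where all norms are finite. By \eqref{comm},
\[
|\Box\YY u|\lesssim\jx^{-1-\rho}|\nabla\YY u|.
\]
Apply \eqref{LE} to $\YY u$ with $\delta=\rho/2$, and split the source at $|x|=K$. Summing over dyadic annuli in $|x|>K$ gives
\[
\|D\YY u\|_{LE}\le C\|f\|_{\cH^1}+CK^{-\rho/2}\|D\YY u\|_{LE}+C_K\|u\|_{L^2_tH^3(B_K)} .
\]
Fix $K$ so large that the middle term is absorbed. By interior elliptic regularity,
\[
\|u\|_{L^2_tH^3(B_K)}\lesssim\|u\|_{L^2_tH^1(B_{2K})}+\|\Delta_gu\|_{L^2_tH^1(B_{2K})}.
\]
Both $u$ and $\Delta_gu$ solve $\Box w=0$, with data of size $O(\|f\|_{\cH^1})$ in $\dot H^1\times L^2$. So \eqref{LE} bounds the right side by $C\|f\|_{\cH^1}$. This proves \eqref{level1}.

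\smallskip
\emph{Step 2: $L=\Box$ and $i=0$.}
The operator $\Delta_g:\dot H^1\to\dot H^{-1}$ is an isomorphism, by the Lax--Milgram lemma and (b) with $\phi=(\det g)^{\pm1/2}$. We claim that for $v\in\dot H^1$,
\begin{equation}\label{ell}
\|\YY v\|_{\dot H^1}\simeq\|\YY\Delta_gv\|_{\dot H^{-1}} .
\end{equation}
The bound $\gtrsim$ follows from \eqref{comm}. For the converse, assume that the right side is finite and, inductively, that it controls $Y^\beta v$ in $\dot H^1$ for $|\beta|<|\alpha|$. By \eqref{comm} it then controls $h:=\Delta_gY^\alpha v$ in $\dot H^{-1}$. The function $w=Y^\alpha v-\Delta_g^{-1}h$ satisfies $\Delta_gw=0$. It also satisfies $\jx^{-1}w\in L^2$, because the coefficients of $Y$ are $O(\jx)$. Caccioppoli's inequality gives
\begin{equation}\label{liouville}
\|\nabla w\|_{L^2(B_R)}\lesssim R^{-1}\|w\|_{L^2(B_{2R}\setminus B_R)}\to0\qquad(R\to\infty).
\end{equation}
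So $w$ is constant, hence zero. Thus $Y^\alpha v=\Delta_g^{-1}h$, which proves \eqref{ell}.

Given $f\in\cH^0$, let $v$ solve $\Box v=0$ with $v[0]=(\Delta_g^{-1}f_1,f_0)$, and put $u=\pa_tv$. Then $\Box u=0$ and $u[t]=(\pa_tv,\Delta_gv)$, so $u[0]=f$. By \eqref{ell}, $\|u[t]\|_{\cH^0}\simeq\|v[t]\|_{\cH^1}$. Hence \eqref{level1} for $v$ gives \eqref{level0} for $u$, and also $\|u[t]\|_{\cH^0}\lesssim\|f\|_{\cH^0}$.

\smallskip
\emph{Step 3: the lower order terms.}
By Steps 1 and 2, the flow $W(t)$ of $\Box$ is uniformly bounded and strongly continuous on $\cH^0$ and on $\cH^1$. Put
\[
V(t)f=(0,\ \mu f_1+\mu^j\pa_jf_0+\mu_0f_0).
\]
Each $[Y,\pa_j]$ is $0$ or $\pm\pa_l$. So $Y^\alpha$ applied to the second component is a combination of terms
\[
(Y^\beta\mu)\,Y^{\beta'}f_1,\qquad(Y^\beta\mu^j)\,\pa_lY^{\beta'}f_0,\qquad(|x|Y^\beta\mu_0)\,|x|^{-1}Y^{\beta'}f_0,
\]
with $|\beta|,|\beta'|\le2$. By (a) and (b), $\|V(t)\|_{\cH^i\to\cH^i}\lesssim\kappa(t)$ for $i=0,1$. The problem $Lu=0$, $u[\tau]=f$ reads
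\begin{equation}\label{duh}
u[t]=W(t-\tau)f-\int_\tau^tW(t-t')V(t')u[t']\,dt' .
\end{equation}
The $l$th term of its Picard series is bounded in $C([\tau,\infty);\cH^i)$ by $C(C\|\kappa\|_{L^1})^l\|f\|_{\cH^i}/l!$. So the series converges, and $\int_\tau^\infty\|V(t)u[t]\|_{\cH^i}\,dt\lesssim\|f\|_{\cH^i}$. Thus \eqref{duh} writes $u$ as a superposition of free waves whose data have total size $O(\|f\|_{\cH^i})$. Steps 1 and 2 and Minkowski's inequality give \eqref{level1} and \eqref{level0}.
\end{proof}

\section{Unit shells}

Put $\sigma=1-s$ and $\theta=\frac12+\frac1q$. Note that $q>p_c\ge2$. We have
\begin{equation}\label{range}
\tfrac12<\sigma<\theta<1 ,
\end{equation}
because $\sigma>\frac12$ is equivalent to $q<1+\frac4{n-1}$, and $\sigma<\theta$ is equivalent to $q>p_c$. Since $\sigma-\frac12=\frac2{q-1}-\frac{n-1}2$, we also have
\begin{equation}\label{gamma}
\gamma:=q\Big(\sigma-\frac12\Big)-2=\sigma-\frac12-\frac{(n-1)(q-1)}2 .
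\end{equation}

Let $A_k=\{k-1\le|x|<k\}$ for $k=1,2,3,\dots$. From now on $N$ and $R$ run over $1,2,4,8,\dots$. Let $\Pi_1$ be the Fourier projection to $\{|\xi|\ge1\}$, and for $N\ge2$ let $\Pi_N$ be the projection to $\{1/N\le|\xi|<2/N\}$. These multipliers are radial, so they commute with every $Y$.

\begin{lemma}\label{tracelemma}
For $w\in H^1$ and $h\in L^2$,
\begin{align}
\|w\|_{L^2(A_k)}^2&\lesssim\|\nabla w\|_{L^2}\,\min\big(\|w\|_{L^2},\,k\|\nabla w\|_{L^2}\big),\label{trace}\\
\|h\|_{L^2\cap\dot H^{-\sigma}}&\lesssim\sum_kk^{\sigma-1/2}\|h\|_{L^2(A_k)} .\label{source}
\end{align}
\end{lemma}

\begin{proof}
For $0<r\le k$, integration along rays gives
\[
r^{n-1}\int_{\Sp^{n-1}}|w(r\omega)|^2d\omega
\le2\int_{|x|>r}\Big(\frac r{|x|}\Big)^{n-1}|w||\nabla w|\,dx
\le2\int\min\Big(1,\frac k{|x|}\Big)|w||\nabla w|\,dx .
\]
Integrate over $k-1<r<k$, and use the Cauchy--Schwarz and Hardy inequalities. This gives \eqref{trace}.

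For \eqref{source} we may assume that $h$ is supported in one shell $A_k$ and that $\|h\|_{L^2}=1$. If $N\ge2$, then $\|\nabla\Pi_Nh\|_{L^2}\le2N^{-1}\|\Pi_Nh\|_{L^2}$, so \eqref{trace} gives
\[
\|\Pi_Nh\|_{L^2}^2=\langle h,\Pi_Nh\rangle\le\|\Pi_Nh\|_{L^2(A_k)}\lesssim N^{-1}\min(N,k)^{1/2}\|\Pi_Nh\|_{L^2}.
\]
Thus $\|\Pi_Nh\|_{L^2}\lesssim N^{-1}\min(N,k)^{1/2}$, and this is trivially true for $N=1$ as well. Since $\frac12<\sigma<1$,
\[
\|h\|_{L^2\cap\dot H^{-\sigma}}\lesssim\sum_NN^{\sigma-1}\min(N,k)^{1/2}\lesssim k^{\sigma-1/2}.\qedhere
\]
\end{proof}

The norms for the data and for the solution are
\begin{gather*}
\|f\|_*=\|\YY f_0\|_{H^1}+\|\YY f_1\|_{L^2\cap\dot H^{-\sigma}},\\
\|u\|_X=\sup_{t}\|u[t]\|_{\cH^1}+\Big(\int\sum_kk^\gamma a_k(u)^q\,dt\Big)^{1/q},
\qquad a_k(u)=\|\YY u(t)\|_{H^1(A_k)} .
\end{gather*}

\begin{proposition}\label{shellprop}
If $Lu=0$ and $u[\tau]=f$, then $\|u\|_X\lesssim\|f\|_*$ on $[\tau,\infty)$, uniformly in $\tau\ge0$.
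\end{proposition}

\begin{proof}
The first part of the norm is bounded by \eqref{level1}. The second part is the $\ell^q$ norm in $R$ of
\[
b_R(u)=\Big(\int\sum_{R/2<k\le R}k^\gamma a_k(u)^q\,dt\Big)^{1/q}.
\]

Suppose first that $f=\Pi_Nf$ and $\|f\|_{\cH^1}=1$. Then $\|f\|_{\cH^0}\le N$, so Proposition \ref{linear} gives
\[
\|\nabla\YY u\|_{LE}+\|\jx^{-1}\YY u\|_{LE}\lesssim1,\qquad\|\YY u\|_{LE}\lesssim N .
\]
Put $m=\min(N,R)\ge1$. The fixed-time parts of these bounds, together with \eqref{trace}, give the first inequality below. Their space-time parts on $B_R$ give the second:
\[
\sup_t\,\sup_{k\le R}a_k(u)^2\lesssim m,\qquad\int\sum_{k\le R}a_k(u)^2\,dt\lesssim Rm^2 .
\]
Therefore
\[
\int\sum_{k\le R}a_k(u)^q\,dt\lesssim m^{(q-2)/2}\cdot Rm^2=Rm^{q\theta}.
\]
Since $(\gamma+1)/q=\sigma-\theta$, we obtain
\[
b_R(u)\lesssim R^{\sigma-\theta}m^\theta=N^\sigma\min\big\{(R/N)^\sigma,(N/R)^{\theta-\sigma}\big\}.
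\]

For general $f$, put $e_N=N^\sigma\|\Pi_Nf\|_{\cH^1}$. By Plancherel's theorem, $\|e_N\|_{\ell^2}\lesssim\|f\|_*$. The series $f=\sum\Pi_Nf$ converges in $\cH^1$, so by linearity
\[
b_R(u)\lesssim\sum_N\min\big\{(R/N)^\sigma,(N/R)^{\theta-\sigma}\big\}\,e_N .
\]
This convolution kernel is summable because $0<\sigma<\theta$. Young's inequality gives
$\|b_R\|_{\ell^q}\le\|b_R\|_{\ell^2}\lesssim\|e_N\|_{\ell^2}\lesssim\|f\|_*$.
\end{proof}

\begin{lemma}\label{nonlin}
If $\|u\|_X$ is sufficiently small, then $\displaystyle\int_0^\infty\|(0,F(u(t)))\|_*\,dt\lesssim\|u\|_X^q$.
\end{lemma}

\begin{proof}
Since $1<n/2<3$, we have $\|u(t)\|_{L^\infty}\lesssim\|\nabla u(t)\|_{H^2}\lesssim\|u\|_X$. So $|u|$ is small, and $2<q\le p$ gives
\[
|\YY F(u)|\lesssim|u|^{q-1}|\YY u|+|u|^{q-2}\sum_Y|Yu|^2 .
\]
Next,
\[
\|u\|_{L^\infty(A_k)}\lesssim k^{-(n-1)/2}a_k(u),\qquad\|Yu\|_{L^4(A_k)}\lesssim k^{-(n-1)/4}a_k(u).
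\]
For $k=1$ these are the Sobolev embeddings $H^3\subset L^\infty$ and $H^1\subset L^4$ on the unit ball. For $k\ge2$, identify $A_k$ with the cylinder $[k-1,k)\times\Sp^{n-1}$. There $dx\simeq k^{n-1}dr\,d\omega$, and the $\Omega_{ij}$ span the tangent spaces of the sphere. The two bounds are then the embeddings $H^1_r(H^2_\omega)\subset L^\infty$ and $H^1\subset L^4$ on the cylinder, which hold because $n\le4$. Hence
\[
\|\YY F(u)\|_{L^2(A_k)}\lesssim k^{-(n-1)(q-1)/2}a_k(u)^q .
\]
By \eqref{source} and \eqref{gamma}, $\|(0,F(u))\|_*\lesssim\sum_kk^\gamma a_k(u)^q$. Now integrate in $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f=(u_0,u_1)$. Applying \eqref{source} to the compactly supported function $(1-\psi)\YY u_1$ shows that $\|f\|_*\lesssim\varepsilon$. Put $u^{(0)}=0$, and let $u^{(j+1)}$ solve $Lu^{(j+1)}=F(u^{(j)})$ with data $f$. If $U(t,\tau)$ is the flow of Proposition \ref{linear}, this means
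\begin{equation}\label{iter}
u^{(j+1)}[t]=U(t,0)f+\int_0^tU(t,\tau)\big(0,F(u^{(j)}(\tau))\big)\,d\tau .
\end{equation}
Proposition \ref{shellprop}, Minkowski's inequality and Lemma \ref{nonlin} give
\[
\|u^{(j+1)}\|_X\le C\varepsilon+C\|u^{(j)}\|_X^q
\]
as long as $\|u^{(j)}\|_X$ is small. By induction, $\|u^{(j)}\|_X\le2C\varepsilon$ for all $j$ if $\varepsilon$ is small enough.

Convergence and uniqueness are local in time. If $w[0]=0$, the energy inequality for $\Box$, together with Hardy's and Gronwall's inequalities, gives
\begin{equation}\label{energy}
\|w[t]\|_{H^1\times L^2}\le C_T\int_0^t\|Lw(\tau)\|_{L^2}\,d\tau\qquad(0\le t\le T).
\end{equation}
The iterates are uniformly small in $L^\infty$, and $F$ is Lipschitz near $0$. So
$d_j(t)=\|(u^{(j+1)}-u^{(j)})[t]\|_{H^1\times L^2}$ satisfies $d_j(t)\le C_T'\int_0^td_{j-1}$, and therefore
$d_j\le\frac{(C_T'T)^j}{j!}\sup_{[0,T]}d_0$ on $[0,T]$.
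Hence $u^{(j)}[\cdot]$ converges in $C([0,T];H^1\times L^2)$ for every $T$, and the limit $u$ is a global solution of \eqref{eq}.

By weak lower semicontinuity and Fatou's lemma, $\|u\|_X\le2C\varepsilon$. Lemma \ref{nonlin} then gives $(0,F(u))\in L^1_t\cH^1$. By \eqref{energy}, $u$ is given by the Duhamel formula \eqref{iter} with source $F(u)$, so $u[\cdot]\in C([0,\infty);\cH^1)$. Since $u$ is also continuous in $L^2$,
\[
u\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2).
\]

Finally, let $v$ be another solution in this class, and suppose that $v[t]=u[t]$ for $0\le t\le t_0$. Since $H^3\subset L^\infty$, the function $v$ stays small for a short time after $t_0$. There \eqref{energy} and Gronwall's inequality give $v=u$. By continuity, $v=u$ for all time. \qed

\appendix
\section{The local energy estimate with finitely many derivatives}

The papers \cite{BH,SW,W} assume the bounds \eqref{metric} for all $a$, while \cite{MST} needs only $|a|\le2$ but is written for $n=3$. Like \cite{LW}, we use \eqref{LE} with $|a|\le4$. For completeness, we recall the routine deduction of this case from two published results, both valid for all $n\ge3$.

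\begin{itemize}
\item[(i)] Estimate \eqref{LE} holds for any metric $\tilde g$ with
$|\tilde g-g^0|+\jx|\nabla\tilde g|\le\eta\jx^{-\rho/2}$ and $\eta$ small. This is the Morawetz multiplier estimate of \cite{MS}. See the proof of \cite[Lemma 3.1]{W}, which uses no further derivatives.
\item[(ii)] Let $P=-\pa_ig^{ij}\pa_j+c\ge0$ have real coefficients, with $g$ nontrapping, $|\nabla^a(g-g^0)|\lesssim\jx^{-|a|-\rho}$ for $|a|\le2$, and $|c|\lesssim\jx^{-2-\rho}$. Suppose that $Pw=0$ and $\jx^{-1}w\in L^2$ imply $w=0$. Then, for $\chi\in C_c^\infty$, the operators $\chi(P-z)^{-1}\chi:H^{-1/2}\to H^{1/2}$ are bounded uniformly in $z\in\mathbb C\setminus[0,\infty)$. This is the localized resolvent form of the smoothing theorem of Marzuola, Metcalfe and Tataru \cite[\S1.3]{MMT}.
\end{itemize}

By \eqref{liouville}, (ii) applies to $P=-(\det g)^{1/4}\Delta_g(\det g)^{-1/4}$. Let $h$ be supported in a fixed ball, with $\|h\|_{L^2}=1$. Put $v=(P-z)^{-1}h$ and $\lambda=|z|^{1/2}$. We claim that
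\begin{equation}\label{res}
(1+\lambda)\|v\|_{L^2_{\rm loc}}+\|\nabla v\|_{L^2_{\rm loc}}\lesssim1 .
\end{equation}
By Caccioppoli's inequality it suffices to bound the first term. For $\lambda\le1$ this follows from (ii). For $\lambda>1$, let $h_\lambda$ be a mollification of $h$ at scale $1/\lambda$, and put $v'=v+z^{-1}h_\lambda$. Then
\[
(P-z)v'=h':=h-h_\lambda+z^{-1}Ph_\lambda,\qquad\|h'\|_{H^{-1/2}}\lesssim\lambda^{-1/2}.
\]
By (ii), $\|v'\|_{H^{1/2}_{\rm loc}}\lesssim\lambda^{-1/2}$. The identity $v'=z^{-1}(Pv'-h')$ then gives $\|v'\|_{H^{-3/2}_{\rm loc}}\lesssim\lambda^{-5/2}$. These two bounds imply $\|v'\|_{L^2_{\rm loc}}\lesssim\lambda^{-1}$, which proves \eqref{res}.

Let $M$ be the right side of \eqref{LE}. Choose $\tilde g$ as in (i) with $\tilde g=g$ outside a large ball $B_K$. Choose a smooth $\zeta$ that vanishes on $B_K$ and equals $1$ outside $B_{2K}$. Let $\tilde w$ solve the wave equation for $\tilde g$ with the same data and source as $w$. By (i), $\|D\tilde w\|_{LE}\lesssim M$. So $w'=w-\zeta\tilde w$ has data and source supported in $\overline{B_{2K}}$, of size $O(M)$ in $\dot H^1\times L^2$ and $L^2_{t,x}$ respectively.

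A cutoff in time near $t=0$ turns these data into a source of the same kind, by finite propagation speed. Then \eqref{res} and Plancherel's theorem in $t$ give $\|Dw'\|_{L^2_tL^2_{\rm loc}}\lesssim M$. Now (i), applied to $\zeta w'$, controls the exterior region, and the energy identity with Hardy's inequality controls $\sup_t\|Dw'\|_{L^2}$. Hence $\|Dw'\|_{LE}\lesssim M$, and \eqref{LE} follows.

\begin{thebibliography}{99}

\bibitem{AMW} E. Adamson, J. Metcalfe and C. Wang, \emph{The Strauss conjecture for the wave equation with scattering damping}, arXiv:2610.14614 (2026).

\bibitem{BH} J.-F. Bony and D. H\"afner, \emph{The semilinear wave equation on asymptotically Euclidean manifolds}, Comm. Partial Differential Equations 35 (2010), 23--67.

\bibitem{DMSZ} Y. Du, J. Metcalfe, C. D. Sogge and Y. Zhou, \emph{Concerning the Strauss conjecture and almost global existence for nonlinear Dirichlet-wave equations in 4-dimensions}, Comm. Partial Differential Equations 33 (2008), 1487--1506.

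\bibitem{FW} D. Fang and C. Wang, \emph{Weighted Strichartz estimates with angular regularity and their applications}, Forum Math. 23 (2011), 181--205.

\bibitem{GLS} V. Georgiev, H. Lindblad and C. D. Sogge, \emph{Weighted Strichartz estimates and global existence for semilinear wave equations}, Amer. J. Math. 119 (1997), 1291--1319.

\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge and Y. Zhou, \emph{On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles}, Trans. Amer. Math. Soc. 362 (2010), 2789--2809.

\bibitem{J} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979), 235--268.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, \emph{Almost global existence for some semilinear wave equations}, J. Anal. Math. 87 (2002), 265--279.

\bibitem{LMSTW} H. Lindblad, J. Metcalfe, C. D. Sogge, M. Tohaneanu and C. Wang, \emph{The Strauss conjecture on Kerr black hole backgrounds}, Math. Ann. 359 (2014), 637--661.

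\bibitem{LW} M. Liu and C. Wang, \emph{Global existence for semilinear damped wave equations in relation with the Strauss conjecture}, Discrete Contin. Dyn. Syst. 40 (2020), 709--724. Theorem numbers refer to the July 2018 version of arXiv:1807.05908.

\bibitem{MMT} J. Marzuola, J. Metcalfe and D. Tataru, \emph{Strichartz estimates and local smoothing estimates for asymptotically flat Schr\"odinger equations}, J. Funct. Anal. 255 (2008), 1497--1553.

\bibitem{MS} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}, SIAM J. Math. Anal. 38 (2006), 188--209.

\bibitem{MST} J. Metcalfe, J. Sterbenz and D. Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, Amer. J. Math. 142 (2020), 821--883.

\bibitem{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012), 1183--1237.

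\bibitem{MW} J. Metcalfe and C. Wang, \emph{The Strauss conjecture on asymptotically flat space-times}, SIAM J. Math. Anal. 49 (2017), 4579--4594.

\bibitem{Mo} C. S. Morawetz, \emph{The decay of solutions of the exterior initial-boundary value problem for the wave equation}, Comm. Pure Appl. Math. 14 (1961), 561--568.

\bibitem{SW} C. D. Sogge and C. Wang, \emph{Concerning the wave equation on asymptotically Euclidean manifolds}, J. Anal. Math. 112 (2010), 1--32.

\bibitem{W} C. Wang, \emph{The Glassey conjecture on asymptotically flat manifolds}, Trans. Amer. Math. Soc. 367 (2015), 7429--7451.

\bibitem{WY} C. Wang and X. Yu, \emph{Concerning the Strauss conjecture on asymptotically Euclidean manifolds}, J. Math. Anal. Appl. 379 (2011), 549--566.

\end{thebibliography}

\end{document}
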